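\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\risk}{\mathrm{risk}}

\title{Linear Edge Density in Network Formation\\ under Random Attack and Probabilistic Spread}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the network formation game of Chen, Jabbari, Kearns, Khanna and Morgenstern. In it, $n$ agents buy edges, an infection starts at a random vertex and crosses each edge with probability $p$, and each survivor is rewarded with the size of her surviving component. Chen et al.\ proved that equilibrium networks have $O(n\log n/p)$ edges, and asked whether the logarithm is needed.

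We show that it is not. Every equilibrium network has $O(n/p)$ edges, with an absolute implied constant, for all $n$, all $p$ and all positive edge costs. For constant $p$ this is optimal. The bound holds for every network in which no agent profits from dropping one edge, and in that class we show that the factor $1/p$ is also optimal, down to $p$ of order $\log n/n$. Finally, we prove that every equilibrium with at least one edge has social welfare $\Theta(n^2)$ whenever $p$ is bounded away from $1$. This was previously known only under a sparsity assumption.
\end{abstract}

\section{Introduction}\label{sec:intro}

A link in a network lets its owner reach more agents, but it also gives an infection one more way to reach her. Chen, Jabbari, Kearns, Khanna and Morgenstern~\cite{Chen} modeled this trade-off by adding a cascading attack to the reachability game of Bala and Goyal~\cite{BG}. After the agents have bought their edges, a random vertex is killed, and the attack spreads by independent cascade with probability $p$.

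Without an attack, nonempty equilibria are trees~\cite{BG}. When the attack spreads deterministically and agents can immunize, equilibria have at most $2n-4$ edges~\cite{Goyal}. For probabilistic spread, Chen et al.\ proved an upper bound of $O(n\log n/p)$ edges and exhibited equilibria with $\Omega(n)$ edges. They singled out this gap as their main open problem. It also limits their welfare guarantee, which applies only to equilibria with $O(n/p)$ edges.

\medskip\noindent\textbf{Our Results and Techniques}\quad
We close the gap. Call a network \emph{deletion-stable} if no agent profits from dropping a single edge that she bought. Every equilibrium network is deletion-stable.

\begin{thm}[Statement of Theorem~\ref{thm:density}]
Every deletion-stable network on $n$ vertices, and hence every equilibrium network, has $O(n/p)$ edges. The implied constant does not depend on $n$, $p$ or the edge cost.
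\end{thm}

Chen et al.\ find a subgraph that, once infected, dies entirely with probability $1-o(1/n)$. An edge inside it is then not worth its cost. Such a small failure probability requires degrees of order $\log n/p$. We also look for a useless edge in a well-connected part of the graph, but we compare the benefit of the edge with the \emph{infection risk} that it brings.

An edge from $u$ to $w$ helps $u$ only when the attack separates $w$ from all other neighbors of $u$. We show that, for a suitable $u$, such an attack typically kills at least $2/p$ of the vertices to which $u$ bought edges. The risk of those edges then outweighs their benefit. This comparison is made conditionally on the survival of $u$, an event whose probability can be exponentially small in the degree of $u$. We therefore need a percolation estimate with an even smaller failure probability. We obtain it by cutting the graph into many independent layers and counting cut vertices in one layer.

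Our second result shows that the dependence on $p$ cannot be improved for deletion-stable networks.

\begin{thm}[Informal Statement of Theorem~\ref{thm:lower}]
For all small $p$ and all $n=\Omega(\log(1/p)/p)$, there are deletion-stable networks with $\Omega(n/p)$ edges.
\end{thm}

We do not claim that these networks are equilibria. Thus for equilibria we determine the order of growth for every constant $p$, but not the best dependence on $p$ as $p\to0$.

Our third result removes the density hypothesis from the welfare guarantee of~\cite{Chen}.

\begin{thm}[Informal Statement of Theorem~\ref{thm:welfare}]
Let $p$ be bounded away from $1$. In every equilibrium with at least one edge, all agents but at most one have utility $\Omega(n)$, and the social welfare is $\Theta(n^2)$.
\end{thm}

\noindent\textbf{Organization}\quad
Section~\ref{sec:model} contains the model and related work. Section~\ref{sec:examples} constructs dense deletion-stable networks. Section~\ref{sec:density}, which does not depend on that construction, proves the density bound. Section~\ref{sec:welfare} treats welfare, and Section~\ref{sec:conclusions} states what remains open.

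\section{Model}\label{sec:model}

We use the model of~\cite{Chen}. The players are the $n$ vertices of a graph. Each player chooses a set of other players and buys an edge to each of them, at a cost of $c>0$ per edge. The purchases form an undirected graph $G=(V,E)$. We write $N(u)$ and $\deg u$ for the neighborhood and degree of $u$ in $G$.

Let $p\in(0,1)$ and $q=1-p$. We allow $p$ to depend on $n$. Declare each edge \emph{open} with probability $p$, independently, and \emph{closed} otherwise. For a subgraph $H$ of $G$, let $H[p]$ be the graph on the vertices of $H$ formed by its open edges. The attack starts at a uniformly random vertex $r$ and kills the component of $r$ in $G[p]$. This is equivalent to the independent cascade model~\cite{KKT}.

Let $S_u$ be the size of the component of $u$ in $G$ after the killed vertices are removed, with $S_u=0$ if $u$ is killed. The \emph{utility} of $u$ is $\E[S_u]$ minus the cost of her edges. The \emph{social welfare} is the sum of the utilities. An \emph{equilibrium} is a pure Nash equilibrium, and it is \emph{non-trivial} if it has at least one edge.

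\begin{definition}
A strategy profile, or its network, is \emph{deletion-stable} if no player can strictly increase her utility by dropping one of her edges.
\end{definition}

In a deletion-stable profile no edge is bought by both endpoints, and we consider only such purchases from now on. We orient each edge away from its buyer, and call $v$ an \emph{out-neighbor} of $u$ if $u$ bought the edge $uv$. For such an edge, define
\begin{align*}
\gain(u,v)&=\E[\text{number of survivors that $u$ can reach only through the edge $uv$}],\\
\risk(u,v)&=\frac pq\,\E\big[S_u\,\one\{v\text{ is killed}\}\big].
\end{align*}
A killed player reaches nobody.

It is useful to express these quantities in terms of $G-u$. Suppose that $r\ne u$. Let $K$ be the component of $r$ in $(G-u)[p]$, let $Y=|N(u)\cap K|$, and let $S$ be the size of the component of $u$ in $G-K$. If $v\notin K$ and the component of $v$ in $G-u-K$ contains no other neighbor of $u$, let $A_v$ be the vertex set of that component. Otherwise let $A_v=\emptyset$. When $r=u$, set $K=A_v=\emptyset$ and $S=Y=0$.

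\begin{lemma}\label{lem:drop}
Let $v$ be an out-neighbor of $u$. Then
\[
\gain(u,v)=\E\big[q^Y|A_v|\big],\qquad \risk(u,v)=\frac pq\,\E\big[q^YS\,\one\{v\in K\}\big],
\]
and dropping the edge $uv$ changes the utility of $u$ by $c+\risk(u,v)-\gain(u,v)$.
\end{lemma}

\begin{proof}
Given $r\neq u$ and $K$, the player $u$ survives with probability $q^Y$, and in that case the killed set is exactly $K$. This gives both formulas, and also $\E[S_u]=\E[q^YS]$. Dropping $uv$ does not change $K$. If $v\in K$, it lowers $Y$ by one and leaves $S$ unchanged, so $q^YS$ increases by $(p/q)q^YS$. If $v\notin K$, it leaves $Y$ unchanged and lowers $S$ by $|A_v|$.
\end{proof}

We use three standard inequalities.
\begin{itemize}
\item \emph{Harris}~\cite{Harris}: if the event $\mathcal I$ is preserved by opening edges and the event $\mathcal D$ is preserved by closing edges, then $\Pr[\mathcal D\cap\mathcal I]\le\Pr[\mathcal D]\Pr[\mathcal I]$.
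\item \emph{Hoeffding}~\cite{Hoeffding}: if $Z$ is a sum of independent variables $Z_i\in[0,d_i]$ and $x>0$, then $\Pr[Z\le\E Z-x]\le\exp(-2x^2/\sum_i d_i^2)$.
\item \emph{Chernoff}: a binomial variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.
\end{itemize}

\subsection{Related Work}

The closest work is that of Chen et al.~\cite{Chen}. Besides the bound $O(n\log n/p)$, they prove a bound of $O(n)$ when $p=\kappa/n$ for a constant $\kappa<1$ and $c$ is constant. In that range their bound is stronger than ours. Both of their density proofs use only single-edge deletions. We know of no later improvement to their bounds, and the recent account in~\cite{DLW} still quotes $O(n\log n)$.

Goyal et al.~\cite{Goyal} introduced the game with immunization and deterministic spread. Doubez, Lenzner and Wunderlich~\cite{DLW} sharpened the welfare bound for its non-trivial equilibria to $n^2-O(n)$ for several attackers, using centroids as we do in Section~\ref{sec:welfare}. Their results do not cover probabilistic spread. Blume et al.~\cite{Blume} study contagion with bilateral links, in a model where agents benefit from their direct neighbors.

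Several of our tools come from percolation theory. Conditioning on one component and applying a correlation inequality to the rest of the graph is a standard device; see for example~\cite{BK01}. Our count of cut vertices is in the spirit of the count of trifurcations by Burton and Keane~\cite{BK89}. Christoph, Morawski and Wigderson~\cite{CMW} find large open components in arbitrary graphs of average degree above $1/p$. We need a different kind of statement, which connects prescribed sets with exponentially small failure probability.

\section{Examples of Dense Stable Networks}\label{sec:examples}

The equilibria exhibited in~\cite{Chen}, such as stars and cycles, have $\Theta(n)$ edges. Deletion-stable networks can be much denser when $p$ is small.

\begin{thm}\label{thm:lower}
There is an absolute constant $C'$ with the following property. For every $c>0$ there is $p_c>0$ such that, for all $p\le p_c$ and $n\ge C'\ln(1/p)/p$, some deletion-stable network on $n$ vertices has at least $n/(C'p)$ edges.
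\end{thm}

The network consists of complete bipartite blocks attached to a common center. Their sizes are chosen so that an epidemic inside a block has a constant chance of sparing exactly one vertex on the smaller side. Set
\[
\theta=18^4,\quad \epsilon=\frac1{800\,\theta},\quad d=\Big\lfloor\frac\epsilon p\Big\rfloor,\quad M=d-1,\quad a=p(1-q^M),\quad D=\Big\lceil\frac{\ln(\theta M)}a\Big\rceil+2 .
\]
For small $p$ we have $a=\Theta(p)$, $D=\Theta(\ln(1/p)/p)$ and $d\le\epsilon D$.

A \emph{block} has $d$ \emph{hubs} and $D$ \emph{spokes}, and each spoke buys an edge to every hub of its block. Take $b=\lfloor(n-1)/(d+D)\rfloor$ blocks and a \emph{center} $o$, and let every hub buy an edge to $o$. Any remaining vertices are isolated. We choose $C'$ large enough that $b\ge2$.

The next lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:block}
Let $p$ be sufficiently small. Fix a hub $h$ and $D-2$ spokes of one block, and let $H$ be the set of its other $M$ hubs. With probability at least $1/(4\theta M)$, none of these spokes has open edges to both $h$ and $H$, and all hubs of $H$ are joined to each other by open paths through these spokes.
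\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The number of edges is at least $bDd\ge(n-1)d/3=\Omega(n/p)$. Fix a spoke $u$ and a hub $h$ in the same block. By Lemma~\ref{lem:drop}, it suffices to show that gain exceeds risk by at least $c$ for the edges $uh$ and $ho$.

We first bound the risks, by splitting $\E[S_u\one\{h\text{ is killed}\}]$ according to the starting vertex $r$.
\begin{itemize}
\item If $r$ is a spoke of the block, then $h$ can die only if $r$ has an open edge, which has probability at most $pd\le\epsilon$. This case contributes at most $(D/n)\,\epsilon n=\epsilon D$.
\item The case that $r$ is a hub of the block contributes at most $(d/n)\,n\le\epsilon D$.
\item If $r$ is outside the block, then $h$ can die only if $o$ dies and has an open edge to the block. This has probability at most $\epsilon$, and then $S_u\le 2D$. This case contributes at most $2\epsilon D$.
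\end{itemize}
Similarly, $o$ dies with probability at most $\epsilon+1/n\le2\epsilon$, and then $S_h\le2D$. So both risks are at most $(p/q)\,4\epsilon D\le pD/(100\theta)$.

For the gains, suppose that $r$ is one of the $D-1$ spokes of the block other than $u$. Let $H$ be the set of hubs of the block other than $h$. Consider the event that $r$ has an open edge to $H$, while the edge $rh$, all edges at $u$, and all edges between $o$ and the block are closed. Its probability is
\[
(1-q^M)q^{2d+1}\ge Mp\,q^{3d}\ge Mp/2.
\]
This event is independent of the event of Lemma~\ref{lem:block} for the remaining $D-2$ spokes. So both occur with probability at least $p/(8\theta)$.

When they do, all of $H$ dies, while $u$, $h$, $o$ and all other blocks survive. The other blocks contain $(b-1)(d+D)\ge n/3$ vertices. The spoke $u$ reaches them only through $uh$, and $h$ reaches them only through $ho$. Hence both gains are at least
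\[
\frac{D-1}{n}\cdot\frac p{8\theta}\cdot\frac n3\ge\frac{pD}{48\theta}.
\]
So gain exceeds risk by at least $pD/(100\theta)\ge\ln(\theta M)/(100\theta)$. This is at least $c$ once $p$ is small enough.
\end{proof}

\section{Edge Density}\label{sec:density}

We now prove the main result.

\begin{thm}\label{thm:density}
There is an absolute constant $C$ such that, for all $n$, all $p\in(0,1)$ and all $c>0$, every deletion-stable network on $n$ vertices has fewer than $Cn/p$ edges.
\end{thm}

We make no attempt to optimize $C$, and the value we obtain is very large. The proof has two parts. We identify a local structure that no deletion-stable network contains, and we show that every dense oriented graph contains it.

\begin{definition}\label{def:exposed}
Let $T$ be a nonempty set of out-neighbors of $u$. For $w\in T$, let $X_w$ be the number of vertices of $T\setminus\{w\}$ that are joined to $N(w)\setminus\{u\}$ by a path in $(G-u)[p]$. Paths of length zero are allowed. The pair $(u,T)$ is \emph{$p$-exposed} if
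\[
\Pr[X_w<2/p]\le\tfrac12(1-p)^{\deg u}\qquad\text{for every }w\in T.
\]
\end{definition}

\begin{lemma}\label{lem:unstable}
A deletion-stable network contains no $p$-exposed pair.
\end{lemma}

\begin{proof}
Let $(u,T)$ be $p$-exposed. We use the notation of Lemma~\ref{lem:drop}, and claim that for every $w\in T$,
\begin{equation}\label{eq:key}
\E\big[q^Y|A_w|\,|T\cap K|\big]\ge\frac1p\,\E\big[q^Y|A_w|\big].
\end{equation}

Fix a starting vertex $r\ne u$ and a nonempty set $A$ such that the event $\mathcal E=\{A_w=A\}$ has positive probability. All probabilities in the proof of the claim are for this $r$. The set $A$ is connected in $G-u$ and contains $w$. It contains neither $r$ nor any other neighbor of $u$. Let $G'=G-u-A$, and let $\Gamma$ be the set of vertices of $G'$ with a neighbor in $A$.

The event $\mathcal E$ says that $K\cap A=\emptyset$ and $\Gamma\subseteq K$. It is therefore the intersection of two independent events:
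\begin{itemize}
\item all edges between $A$ and $\Gamma$ are closed;
\item the event $\mathcal I$ that every vertex of $\Gamma$ is joined to $r$ in $G'[p]$.
\end{itemize}

Let $X'$ be the number of vertices of $T\setminus\{w\}$ joined to $\Gamma$ in $G'[p]$. On $\mathcal E$ we have $|T\cap K|\ge X'$. We also have $X'\ge X_w$ in every configuration. Indeed, $N(w)\setminus\{u\}\subseteq A\cup\Gamma$, and a path in $G-u$ that starts outside $A$ must meet $\Gamma$ before it enters $A$.

The events $\mathcal I$ and $\{X'<2/p\}$ depend only on the edges of $G'$. The first is preserved by opening edges and the second by closing them. Harris's inequality gives
\[
\Pr[X'<2/p\mid\mathcal E]=\Pr[X'<2/p\mid\mathcal I]\le\Pr[X'<2/p]\le\Pr[X_w<2/p]\le\tfrac12q^{\deg u}.
\]
Since $q^{\deg u}\le q^Y\le1$, it follows that
\[
\E\big[q^Y|T\cap K|\bigm|\mathcal E\big]\ge\frac2p\Big(\E[q^Y\mid\mathcal E]-\tfrac12q^{\deg u}\Big)\ge\frac1p\,\E[q^Y\mid\mathcal E].
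\]
Multiplying by $|A|\Pr[\mathcal E]$, summing over $A$ and averaging over $r$ proves~\eqref{eq:key}.

The sets $A_w$ are disjoint and lie in the component of $u$ in $G-K$, so $S\ge\sum_{w\in T}|A_w|$. By Lemma~\ref{lem:drop} and~\eqref{eq:key},
\[
\sum_{v\in T}\risk(u,v)=\frac pq\,\E\big[q^YS\,|T\cap K|\big]\ge\frac pq\sum_{w\in T}\E\big[q^Y|A_w|\,|T\cap K|\big]\ge\sum_{w\in T}\gain(u,w).
\]
Hence $\risk(u,v)\ge\gain(u,v)$ for some $v\in T$. Dropping $uv$ raises the utility of $u$ by at least $c>0$.
\end{proof}

The second part concerns percolation only. We prove it in Section~\ref{sec:find}.

\begin{lemma}\label{lem:exists}
There is an absolute constant $C_0$ such that, for $p\le1/2000$, every oriented graph on $n$ vertices with at least $C_0n/p$ edges contains a $p$-exposed pair.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Let $p_0=1/2000$ and $C=4000\,C_0$, and suppose that $|E|\ge Cn/p$. By Lemma~\ref{lem:unstable}, it is enough to find a $p$-exposed pair. If $p\le p_0$, Lemma~\ref{lem:exists} provides one.

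If $p>p_0$, let $h=\lceil\ln(1-p)/\ln(1-p_0)\rceil$ and $\rho=1-(1-p)^{1/h}$. Then $p_0/2\le\rho\le p_0$, so $|E|\ge C_0n/\rho$ and there is a $\rho$-exposed pair $(u,T)$. The graph $G[p]$ is distributed as the union of $h$ independent copies of $G[\rho]$. If $X_w<2/p$ in the union, then $X_w<2/\rho$ in every copy. This has probability at most
\[
\Big(\tfrac12(1-\rho)^{\deg u}\Big)^h\le\tfrac12(1-p)^{\deg u}.
\]
So $(u,T)$ is also $p$-exposed.
\end{proof}

The proof conditions on $r$ and uses only that costs are positive. Theorem~\ref{thm:density} therefore holds for any fixed distribution of the starting vertex, and for positive costs that vary from edge to edge. It also holds for pairwise stable networks in the bilateral version of the game, where both endpoints pay for an edge and either may sever it: orient the edges arbitrarily.

\subsection{Finding an Exposed Pair}\label{sec:find}

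The failure probability allowed in Definition~\ref{def:exposed} depends on the full degree of $u$, and degrees in $G$ may vary widely. So we first select one scale of degrees.

\begin{lemma}\label{lem:scale}
Let $k\ge1$ be an integer and let $G$ be an oriented graph with $|E|\ge40kn$. Then there are disjoint vertex sets $Q$ and $W$, a nonempty set $Q^*\subseteq Q$ with $|Q^*|\ge|Q|/80$, and an integer $d>k/80$, such that every $u\in Q^*$ satisfies the following:
\begin{enumerate}
\item $\deg u\le80d$;
\item $u$ has a set $N_u\subseteq W$ of $d$ out-neighbors, each with at least $k$ neighbors in $Q\setminus\{u\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|E|$. Considering a random partition shows that there is a partition $V=U\cup W$ with at least $m/4$ edges directed from $U$ to $W$. We discard some of these edges; degrees always refer to $G$.

For each $v\in W$, discard the $k$ edges into $v$ whose tails have the largest degrees, or all of them if there are fewer than $k$. Then discard every edge whose tail has degree less than $k$. At least $m/4-2kn\ge m/5$ edges remain. For each remaining edge from $u$ to $v$, the vertex $v$ has $k$ neighbors in $U\setminus\{u\}$ of degree at least $\deg u$.

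For $\Delta\in\{1,2,4,\dots\}$, let $Q_\Delta=\{u\in U:\deg u\ge\Delta\}$, and let $F_\Delta$ be the set of remaining edges whose tails have degree in $[\Delta,2\Delta)$. Then
\[
\sum_\Delta\Delta|Q_\Delta|\le\sum_{u\in U}2\deg u\le4m\qquad\text{and}\qquad\sum_\Delta|F_\Delta|\ge m/5 .
\]
So for some $\Delta$ the set $F_\Delta$ is nonempty and $|F_\Delta|\ge\Delta|Q_\Delta|/20$. Put $Q=Q_\Delta$ and $d=\lceil\Delta/40\rceil$. Since $2\Delta>k$, we have $d>k/80$.

Let $Q^*$ be the set of vertices that are tails of at least $d$ edges of $F_\Delta$. For $u\in Q^*$, let $N_u$ consist of the heads of $d$ of these edges. The other tails account for at most $\Delta|Q|/40$ edges of $F_\Delta$, so $Q^*$ accounts for at least $\Delta|Q|/40$. Every vertex of $Q^*$ has degree less than $2\Delta\le80d$. This gives both $|Q^*|\ge|Q|/80$ and the first property. The second property holds because a vertex of $U$ with degree at least $\deg u\ge\Delta$ lies in $Q$.
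\end{proof}

Next we bound the number of cut vertices that separate two vertices of large degree.

\begin{lemma}\label{lem:split}
Let $L$ be a bipartite graph with sides $Q$ and $W'$, and let $t>0$. Call $v\in W'$ \emph{heavy} if it has at least $t$ neighbors. Call $u\in Q$ a \emph{splitter} if it has two heavy neighbors in different components of $L-u$. Then there are at most $2|Q|/t$ splitters.
\end{lemma}

\begin{proof}
Let $\sigma$ be the number of splitters, and process them one at a time. For a splitter $u$, choose a component of $L-u$ that contains a heavy neighbor of $u$. Replace $u$ by two copies. The first copy takes the edges from $u$ to the chosen component, and the second takes the other edges at $u$.

The two copies lie in different components of the resulting graph. Otherwise a path between them would give, after undoing the earlier splits, a walk in $L-u$ that leaves the chosen component. Each copy has a heavy neighbor. So each step increases the number of components that contain a heavy vertex.

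The final graph thus has at least $\sigma$ such components. Degrees in $W'$ have not changed, so each of these components has at least $t$ vertices on the $Q$ side. That side now has $|Q|+\sigma\le2|Q|$ vertices. Hence $\sigma t\le2|Q|$.
\end{proof}

For the rest of this section, let $p\le1/2000$ and set
\[
t=10^{21},\qquad k=\lceil2t/p\rceil,\qquad C_0=120\,t.
\]
Suppose that $|E|\ge C_0n/p$. Then $|E|\ge40kn$, so Lemma~\ref{lem:scale} gives $Q,W,Q^*,d$ and the sets $N_u$, with $pd>t/40$. Let $\ell=\lceil2000\,pd\rceil$. Note that
\begin{equation}\label{eq:ell}
2000\,pd\le\ell\le2001\,pd\qquad\text{and}\qquad\ell\le d .
\end{equation}

Give each vertex of $W$ a uniformly random color from $\{1,\dots,\ell\}$, independently of each other and of $G[p]$. Let $W_i$ be the set of vertices of color $i$. The \emph{layer} $L_i$ is the bipartite graph with sides $Q$ and $W_i$ formed by the open edges between these two sets. Given the coloring, the layers are independent.

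For $u\in Q^*$ and distinct $w,v\in N_u$, say that $v$ \emph{reaches} $w$ if a path in $L_i-u$ joins $v$ to $N(w)\setminus\{u\}$, where $i$ is the color of $v$. Let $f_u(w,v)$ be the probability, over both the coloring and the open edges, that $v$ does not reach $w$.

\begin{lemma}\label{lem:pairs}
There is a vertex $u\in Q^*$ with $\sum f_u(w,v)\le d^2/300$, where the sum is over ordered pairs of distinct vertices of $N_u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}, the layer $L_1$ always has at most $2|Q|/t\le160|Q^*|/t$ splitters. So some $u\in Q^*$ is a splitter of $L_1$ with probability at most $160/t$. Fix this $u$.

Call distinct $w,v\in N_u$ \emph{separated} if both have color $1$, both have at least $t$ neighbors in $L_1-u$, and they lie in different components of $L_1-u$. Let $\beta(w,v)$ be the probability of this event given that both have color $1$.

Let $\Pi$ be the number of unordered separated pairs $\{w,v\}$ for which the edges $uw$ and $uv$ are open. The states of these edges are independent of $L_1-u$. Summing over ordered pairs, we get
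\[
2\,\E[\Pi]=(p/\ell)^2\sum\beta(w,v).
\]
Let $R$ be the number of vertices of $N_u$ adjacent to $u$ in $L_1$. It is binomial with mean $\lambda=pd/\ell\le1/2000$, so $\E[R^4]\le\lambda+7\lambda^2+6\lambda^3+\lambda^4\le1$. We have $2\Pi\le R^2$, and $\Pi=0$ unless $u$ is a splitter. By the Cauchy--Schwarz inequality, $2\,\E[\Pi]\le\sqrt{160/t}$. With~\eqref{eq:ell} this gives
\[
\sum\beta(w,v)\le2001^2\sqrt{160/t}\;d^2\le d^2/600 .
\]

It remains to compare $f_u$ with $\beta$. A shortest path from $v$ to $N(w)\setminus\{u\}$ that avoids $u$ never visits $w$. So whether $v$ reaches $w$ does not depend on the color of $w$. By the symmetry of the colors, we may therefore compute $f_u(w,v)$ conditionally on both vertices having color $1$.

Under this conditioning, if $v$ does not reach $w$, then $v$ and $w$ lie in different components of $L_1-u$. So either they are separated, or one of them has fewer than $t$ neighbors in $L_1-u$. Each of them has at least $k$ neighbors in $Q\setminus\{u\}$ in the graph $G$, and $pk\ge2t$. The Chernoff bound gives
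\[
f_u(w,v)\le\beta(w,v)+2e^{-t/4}\le\beta(w,v)+1/600.
\]
Summing over all pairs proves the lemma.
\end{proof}

Lemma~\ref{lem:pairs} gives only a constant failure probability. The independence of the layers makes it exponentially small.

\begin{proof}[Proof of Lemma~\ref{lem:exists}]
Take $u$ from Lemma~\ref{lem:pairs}, and let
\[
T=\Big\{w\in N_u:\sum_{v\in N_u\setminus\{w\}}f_u(w,v)\le d/30\Big\}.
\]
By Markov's inequality, $|T|\ge9d/10$. We show that $(u,T)$ is $p$-exposed. Fix $w\in T$.

For a given coloring, let $d_i=|N_u\cap W_i|$, and let $\mu$ be the conditional expectation of the number of vertices of $N_u\setminus\{w\}$ that do not reach $w$. Over the random coloring,
\[
\E[\mu]\le d/30\qquad\text{and}\qquad\E\Big[\sum_id_i^2\Big]\le d+d^2/\ell\le2d^2/\ell .
\]
By Markov's inequality, some coloring has both $\mu\le d/10$ and $\sum_id_i^2\le6d^2/\ell$. Fix such a coloring. It may depend on $w$, since $X_w$ is defined without reference to colors.

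Let $Z_i$ be the number of vertices of $T\setminus\{w\}$ that have color $i$ and reach $w$, and let $Z=\sum_iZ_i$. The variables $Z_i\in[0,d_i]$ are independent. Every layer is a subgraph of $G[p]$, so $X_w\ge Z$. Moreover,
\[
\E[Z]\ge|T|-1-\mu\ge\frac{4d}5-1\ge\frac{3d}4.
\]
Since $2/p\le d/4$, Hoeffding's inequality and~\eqref{eq:ell} give
\[
\Pr[X_w<2/p]\le\Pr[Z\le d/4]\le\exp\Big(-\frac{2(d/2)^2}{6d^2/\ell}\Big)=e^{-\ell/12}\le e^{-166\,pd}.
\]
On the other hand, $1-p\ge e^{-2p}$ and $\deg u\le80d$, so $(1-p)^{\deg u}\ge e^{-160\,pd}$. As $e^{-6pd}\le1/2$, the pair $(u,T)$ is $p$-exposed.
\end{proof}

\section{Social Welfare}\label{sec:welfare}

The empty network is an equilibrium when $c\ge1$, so a welfare guarantee must be restricted to non-trivial equilibria. We use the following result, in which the threshold $n_0(c)$ does not depend on $p$.

\begin{lemma}[{\cite[Theorem 5]{Chen}}]\label{lem:large}
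For every $c>0$ there is $n_0(c)$ such that every non-trivial equilibrium network on $n\ge n_0(c)$ vertices has a connected component with at least $n/3$ vertices.
\end{lemma}

Together with Theorem~\ref{thm:density}, this shows that for constant $p$ and $c$, \emph{every} non-trivial equilibrium has $\Theta(n)$ edges.

As in~\cite{Chen}, we derive welfare from the fact that a sparse graph has many vertices with no open edge. We apply this fact to a deviation of each player. This yields a guarantee for individual players, and avoids subtracting the total edge cost, which would spoil the bound for very small $p$.

\begin{thm}\label{thm:welfare}
Let $C$ be the constant of Theorem~\ref{thm:density}, and let $n\ge n_0(c)$. In every non-trivial equilibrium, all players but at most one have utility at least
\[
\frac{(1-p)^{2C/p}}{12}\,n-c-1 ,
\]
and every player has nonnegative utility. Hence, for fixed $c>0$ and $p_1<1$, the social welfare is $\Theta(n^2)$ uniformly over $p\in(0,p_1]$.
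\end{thm}

\begin{proof}
Every tree has a \emph{centroid}, a vertex whose removal leaves components of at most half the size of the tree. If any other vertex is removed, the component of the centroid retains at least half of the vertices.

By Lemma~\ref{lem:large}, $G$ contains a tree with at least $n/3$ vertices. Let $z_0$ be a centroid of it, and fix a player $u\ne z_0$. Then $G-u$ contains a tree $F$ with at least $n/6$ vertices. Let $z$ be a centroid of $F$. Suppose that $u$ replaces all her purchases by a single edge to $z$.

This deviation keeps $F$ and does not increase the degree of any vertex $r\notin\{u,z\}$. If the attack starts at such an $r$, then with probability at least $q^{\deg r}$ it kills only $r$. In that case $u$ reaches at least $|F|/2\ge n/12$ vertices. The deviation is not profitable, so the equilibrium utility of $u$ is at least
\[
\frac n{12}\cdot\frac1n\Big(\sum_{r\in V}q^{\deg r}-2\Big)-c\ \ge\ \frac n{12}\,q^{2|E|/n}-c-1\ \ge\ \frac n{12}\,q^{2C/p}-c-1 .
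\]
The first inequality uses convexity and the second uses Theorem~\ref{thm:density}.

Every player can secure nonnegative utility by buying nothing. Finally, $(1-p)^{1/p}$ is decreasing in $p$, and the welfare never exceeds $n^2$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

For constant $p$ and $c$, every non-trivial equilibrium has $\Theta(n)$ edges and welfare $\Theta(n^2)$. This answers the main question of~\cite{Chen}, and shows that the price of anarchy over non-trivial equilibria is bounded. For deletion-stable networks, the maximum number of edges is $\Theta(n/p)$ throughout the range $C'\ln n/n\le p\le p_c$.

We have not determined whether equilibria have $O(n)$ edges with a constant independent of $p$. By Theorem~\ref{thm:lower}, such a bound cannot follow from single-edge deletions alone. A proof would have to use richer deviations, such as buying or exchanging edges.

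\appendix
\section{Percolation Inside a Block}\label{sec:appendix}

We use the parameters of Section~\ref{sec:examples}. The argument is the usual union bound over cuts for the connectivity of a random graph~\cite{ER}.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
A given spoke has open edges to both $h$ and $H$ with probability $a$. Let $\mathcal B$ be the event that none of the $D-2$ spokes does. Since $a\ln(\theta M)\to0$ as $p\to0$,
\[
\Pr[\mathcal B]=(1-a)^{D-2}=\frac{1+o(1)}{\theta M}\ge\frac1{2\theta M}.
\]
Given $\mathcal B$, the spokes remain independent. It suffices to show that they then connect $H$ with probability at least $1/2$.

Split $H$ into two parts of sizes $j$ and $M-j$, where $1\le j\le M/2$, and let $\xi=j/M$. Given $\mathcal B$, a spoke has open edges to both parts with probability at least
\[
q(1-q^j)(1-q^{M-j})\ge jp\,q^j\,(1-\xi)(1-q^M)\ge aj(1-\xi)^2 .
\]
Here we used $1-q^j\ge jpq^{j-1}$, the concavity of $x\mapsto1-q^x$, and $q^j\ge1-jp\ge1-\xi$. Since $a(D-2)\ge\ln(\theta M)$, no spoke joins the two parts with conditional probability at most $(\theta M)^{-j(1-\xi)^2}$.

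Now $(1-\xi)^2\ge1/4$, so $\theta^{-(1-\xi)^2}\le1/18$. Also $M\ge1/\xi$, so
\[
M^{-(1-\xi)^2}\le\xi^{1-2\xi}\le e^{2/e}\,\xi.
\]
There are at most $\binom Mj\le(e/\xi)^j$ splits with these sizes. The conditional probability that $H$ is not connected is therefore at most
\[
\sum_{j\ge1}\Big(\frac{e^{1+2/e}}{18}\Big)^j\le\sum_{j\ge1}3^{-j}=\frac12. \qedhere
\]
\end{proof}

\end{document}
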